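\documentclass[12pt]{amsart}

\usepackage{a4wide}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathbb{S}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\W}{\mathcal{W}}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title[Periodic orbits of exact magnetic flows: a short proof]{A short proof that exact magnetic flows on surfaces\\ have infinitely many periodic orbits\\ at almost every subcritical energy}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\begin{abstract}
Abbondandolo, Macarini, Mazzucchelli and Paternain proved that an exact magnetic flow on a closed surface has infinitely many periodic orbits at almost every energy below the Ma\~n\'e critical value of the universal cover. We give a short proof, based on the depth of the connected components of the sublevel sets of the action. It needs neither index iteration theory nor Morse theory.

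\tableofcontents
\end{abstract}

\maketitle

\section*{Introduction}

Let $M$ be a closed connected surface with a Riemannian metric $g$ and a smooth 1-form $\theta$. The exact magnetic flow of $(g,\theta)$ is the Euler-Lagrange flow on $TM$ of
\[
L(x,v) = \tfrac12 |v|_x^2 - \theta_x(v).
\]
It preserves the energy $E(x,v)=\frac12|v|_x^2$. Its periodic orbits of energy $\kappa>0$ are the critical points of the free-period action
\[
\A_\kappa(\gamma) := \int_0^T \bigl( L(\gamma,\dot\gamma)+\kappa \bigr)\, dt,
\]
which is defined on closed curves $\gamma$ of any period $T$. The {\em Ma\~n\'e critical value of the universal cover} is the number $c_u$ such that $\A_\kappa$ is negative on some contractible closed curve precisely when $\kappa<c_u$.

Every energy level in $(0,c_u)$ carries a periodic orbit which has negative action and minimizes $\A_\kappa$ locally. This is due to Taimanov \cite{tai92}, in the form given to it in \cite{cmp04,amp15}. For almost every such level, Contreras \cite{con06} found a second orbit. Abbondandolo, Macarini and Paternain \cite{amp15} found a third one, and infinitely many when the level is non-degenerate. The following theorem is the main result of \cite{ammp17}. As usual, an orbit is not distinguished from its time shifts and iterates when orbits are counted.

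\begin{thm*}
For almost every $\kappa\in(0,c_u)$, the exact magnetic flow of $(g,\theta)$ has infinitely many periodic orbits of energy $\kappa$. They can be taken to have negative action.
\end{thm*}

The proof in \cite{ammp17} looks for mountain passes starting from the iterates of Taimanov's orbit. Its core is the fact that high iterates of a periodic orbit are not mountain passes \cite[Theorem 2.6]{ammp17}. This rests on Bott's iteration theory, a Hamiltonian Franks' lemma, Gromoll-Meyer neighborhoods, a Marino-Prodi perturbation, the Morse inequalities, and Bangert's homotopy which moves one loop at a time. A further construction is needed because Taimanov's orbit may jump as $\kappa$ varies. The extensions to non-exact fields \cite{ab15,aabmt17} rely on the same theorem on high iterates. Asselle and Mazzucchelli \cite{am19} carried out the same scheme in a finite dimensional setting for all Tonelli Lagrangians, and the clause on the sign of the action appears in their statement.

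The purpose of this paper is to prove the theorem without any of these tools. We keep the mountain passes, but we examine a different quantity. Call a connected component $\W$ of $\{\A_\kappa<c\}$ a {\em well} at level $c$, and call $c-\inf_\W \A_\kappa$ its {\em depth}. If there were only finitely many orbits, the following two facts would contradict each other.
\begin{enumerate}
\item A well which has a high iterate of a given orbit on its boundary is very deep (Theorem \ref{t:deep}).
\item For almost every $\kappa$, there are wells of bounded depth, at levels tending to $-\infty$, each of which has a periodic orbit on its boundary (Section \ref{s:minimax}).
\end{enumerate}
To prove (i) we only have to push a single loop downhill, whereas \cite{ammp17} has to connect all the components of a local sublevel set. We do this by concavity or by Jensen's inequality, according to the sign of one eigenvalue. To prove (ii) we only have to lower the action by a fixed amount, so it is enough to move one turn of an iterated loop. Finally, we apply Struwe's monotonicity argument to a countable dense set of starting points at once, so that the dependence of Taimanov's orbit on $\kappa$ plays no role.

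We quote two substantial results, which are also the starting point of \cite{ammp17}: the existence of Taimanov's orbit, and the compactness of Palais-Smale sequences with controlled periods. They are stated in Section \ref{s:facts}. No lemma of \cite{ammp17} is used.

Several ideas below have earlier sources. Producing closed geodesics from the iterates of a local minimizer goes back to Bangert \cite{ban80}, and the magnetic version of this strategy to \cite{amp15}. The monotonicity argument is Struwe's \cite{str90}; it was applied to $\A_\kappa$ in \cite{con06}. Locating a mountain pass on a separating set, here the boundary of a well, is in the spirit of \cite{gp89}. Our two cases correspond to the classical distinction between orbits with and without conjugate points. The convexity in the second case is an elementary form of an argument of Gromoll and Meyer \cite{gm69}, compare \cite[Lemma 2.2]{ammp17}. Unlike \cite[Theorem 2.6]{ammp17}, which holds in every dimension, our local analysis is written for surfaces only.

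\section{The free-period action functional}

\subsection{Notation and quoted results}\label{s:facts}

Passing to the orientation double cover changes neither $c_u$ nor the action of a closed curve, and a periodic orbit has at most two lifts. So we assume from now on that $M$ is oriented.

Let $\T:=\R/\Z$. We regard a $T$-periodic curve $\gamma$ of class $H^1$ as the point $(\gamma(T\,\cdot),T)$ of the separable Hilbert manifold
\[
\M := H^1(\T,M)\times(0,+\infty),
\]
and we write $T(\gamma):=T$. The manifold $\M$ carries the product of the usual complete metric of $H^1(\T,M)$ and the Euclidean metric. The functional $\A_\kappa$ is smooth on $\M$ (see \cite{abb13}), and
\begin{equation}\label{e:basic}
\A_{\kappa+\epsilon} = \A_\kappa+\epsilon\, T, \qquad \A_\kappa \geq -\tfrac12\|\theta\|_\infty^2\, T \qquad \forall \kappa,\epsilon>0.
\end{equation}
Time shifts define a continuous action of $\T$ on $\M$ which preserves $\A_\kappa$. The iteration map $\gamma\mapsto\gamma^n$ is continuous and multiplies the action by $n$. The concatenation $\beta*\gamma$ of two loops with the same base point depends continuously on them, and its action is the sum of the two actions.

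Here are the two results that we quote.

\begin{thm}[{\cite{tai92,cmp04,amp15}; see also \cite[Theorem 1.1]{am19}}]\label{t:taimanov}
For every $\kappa\in(0,c_u)$, the functional $\A_\kappa$ has a local minimizer $\alpha\in\M$ with $\A_\kappa(\alpha)<0$.
\end{thm}

\begin{prop}[{\cite[Proposition 3.12]{con06}, \cite[Lemma 5.3]{abb13}}]\label{p:ps}
Let $(\gamma_k)$ be a sequence in $\M$ with bounded action, with periods in a compact subset of $(0,+\infty)$, and with $\|d\A_\kappa(\gamma_k)\|\to0$. Then $(\gamma_k)$ has a convergent subsequence.
\end{prop}

When $\kappa\in (0,c_u)$ is fixed we write $\A$ for $\A_\kappa$. Let $\phi_t$ be the flow of the vector field
\[
X := -\frac{\nabla\A}{\sqrt{1+\|\nabla\A\|^2}}, \qquad\mbox{which satisfies}\qquad \|X\|\leq1, \quad d\A[X]\leq-\|X\|^2.
\]
By \eqref{e:basic}, the period is bounded away from zero on $\{\A\leq a\}$ for every $a<0$. Hence these sets are complete, and $\phi_t$ is defined on $\{\A<0\}$ for all $t\geq0$. Moreover, \eqref{e:basic} and Proposition \ref{p:ps} give:

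\medskip

\noindent(PS) {\em If $\sup_k T(\gamma_k)<+\infty$, $\sup_k\A(\gamma_k)<0$ and $\|X(\gamma_k)\|\to0$, then a subsequence of $(\gamma_k)$ converges to a critical point of $\A$.}

\medskip

A well at level $c$ is open and path-connected, and $\A=c$ on its boundary. Since $\T$ is connected, wells and their boundaries are invariant under time shifts.

\subsection{Isolated critical circles}

We call a critical point $\gamma$ {\em isolated} if some neighborhood of the circle $\T\cdot\gamma$ contains no critical points outside this circle.

\begin{lem}\label{l:isolated}
Let $\gamma$ be an isolated critical point with $\A(\gamma)<0$. There are a neighborhood $\U$ of $\gamma$ and a number $\delta>0$ such that:
\begin{enumerate}
\item if $\beta\in\U$ and $\A(\beta)<\A(\gamma)$, then $\A(\phi_t(\beta))\leq\A(\gamma)-\delta$ for some $t\geq0$;
\item if $\gamma$ is a local minimizer, then every path from $\gamma$ to $\{\A<\A(\gamma)\}$ contains a point of action at least $\A(\gamma)+\delta$.
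\end{enumerate}
\end{lem}

\begin{proof}
Let $d$ be the distance from the compact set $\T\cdot\gamma$. Choose $r>0$ so small that on $\mathcal B:=\{d\leq3r\}$ we have $\A\leq\A(\gamma)/2$ and the only critical points are those of $\T\cdot\gamma$. If $\gamma$ is a local minimizer, we also require $\A\geq\A(\gamma)$ on $\mathcal B$. By (PS), $\|X\|\geq\epsilon>0$ on the shell $\{r\leq d\leq3r\}$. So a flow line inside the shell loses action at least $\epsilon$ times the length it covers. Set $\U:=\{d<r\}$ and $\delta:=\epsilon r$.

Along a flow line which stays in $\mathcal B$ forever, the action is bounded and hence $\|X\|^2$ is integrable. By (PS), such a line accumulates on $\T\cdot\gamma$. In (i) this is impossible, because $\A(\beta)<\A(\gamma)$. So the flow line of $\beta$ crosses the shell and loses at least $\delta$.

The path in (ii) leaves $\mathcal B$, so it contains a point $\beta$ with $d(\beta)=2r$. The flow line of $\beta$ cannot stay in the shell forever. When it first reaches $\{d=r\}\cup\{d=3r\}$ it has lost at least $\delta$, and its action is still at least $\A(\gamma)$.
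\end{proof}

\section{High iterates of periodic orbits bound only deep wells}

In this section $\gamma$ is a critical point of $\A=\A_\kappa$ of period $T$, and $\lambda:=\sqrt{2\kappa}$ is its speed.

\subsection{The action in Fermi coordinates}

Since $M$ is oriented, $\gamma$ has a $T$-periodic unit normal field $\nu$. For small $r>0$, the map
\[
\Phi:\R/T\Z\times(-r,r)\to M, \qquad \Phi(p,y):=\exp_{\gamma(p)}\bigl(y\,\nu(p)\bigr),
\]
is a local diffeomorphism. By the Gauss lemma, $\Phi^*g=J^2dp^2+dy^2$ with $J(p,0)=\lambda$. Integration in $y$ shows that $\Phi^*\theta$ is the sum of a form $a(p,y)\,dp$ and an exact form.

Let $E_n:=H^1(\R/nT\Z,\R^2)\times\R$. For $w=(x,y,\tau)\in E_n$ with $|y|<r$ and $\tau>-1$, set
\[
p(t):=t+x(t), \qquad \rho:=1+\tau.
\]
Let $\Psi_n(w)\in\M$ be the loop $t\mapsto\Phi(p(t),y(t))$, linearly reparametrized so as to have period $\rho nT$. The map $\Psi_n$ is smooth, and near the origin it is a chart of $\M$ centered at $\gamma^n$. For $w\in E_1\subset E_n$ we have $\Psi_n(w)=\Psi_1(w)^n$. Completing a square, we find
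\begin{align*}
\A(\Psi_n(w)) &= \int_0^{nT}\Bigl(\frac{J^2\dot p^2+\dot y^2}{2\rho}+\frac{\lambda^2\rho}{2}-a\,\dot p\Bigr)\,dt\\
&= \int_0^{nT}\Bigl(\frac{(J\dot p-\lambda\rho)^2+\dot y^2}{2\rho}+V(p,y)\,\dot p\Bigr)\,dt, \qquad V:=\lambda J-a.
\end{align*}
The integral of $V(p,0)\,\dot p$ does not depend on $w$. Therefore $\A(\Psi_n(w))=\A(\gamma^n)+F_n(w)$, where
\[
F_n(w):=\int_0^{nT}\Bigl(\frac{(J\dot p-\lambda\rho)^2+\dot y^2}{2\rho}+\bigl(V(p,y)-V(p,0)\bigr)\dot p\Bigr)\,dt.
\]
The integrand is smooth, $T$-periodic in $t$, and a quadratic polynomial in $(\dot x,\dot y)$. So the same formula defines a smooth function $F_n$ near the origin of the larger space $\widetilde E_n:=H^1([0,nT],\R^2)\times\R$.

The condition $dF_1(0)=0$ on $E_1$ says that $\partial_yV(\cdot,0)=0$. With the $T$-periodic functions $j:=\partial_yJ(\cdot,0)$ and $q:=\partial_y^2V(\cdot,0)$, we can then read off the second variation:
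\[
d^2F_n(0)[w,w]=\int_0^{nT}\bigl((\lambda\dot x-\lambda\tau+jy)^2+\dot y^2+qy^2\bigr)\,dt.
\]
Let $\mu$ be the lowest eigenvalue of $-d^2/dt^2+q$ on $T$-periodic functions. It has a positive eigenfunction $f$, as one sees by taking the absolute value of a minimizer of the Rayleigh quotient. Jacobi's substitution $y=fz$ gives
\[
\dot y^2+qy^2=f^2(\dot z^2+\mu z^2)+\tfrac{d}{dt}\bigl(f\dot fz^2\bigr).
\]
Hence, whenever $y(0)=y(nT)$,
\begin{equation}\label{e:hessian}
d^2F_n(0)[w,w]=\int_0^{nT}\bigl((\lambda\dot x-\lambda\tau+jfz)^2+f^2(\dot z^2+\mu z^2)\bigr)\,dt.
\end{equation}

\subsection{Descent near an iterated orbit}

We say that $\zeta\in\M$ {\em descends to} $\zeta'\in\M$ if some path from $\zeta$ to $\zeta'$ is contained in $\{\A\leq\A(\zeta)\}$. In the next statement, the meaning of ``close enough'' may depend on $n$.

\begin{prop}\label{p:descent}
\mbox{}
\begin{enumerate}
\item Let $\mu<0$. Then $\gamma$ is not a local minimizer. Moreover, there are $N\in\N$ and $\delta>0$ such that, for every $n$, each $\zeta$ close enough to $\gamma^n$ descends to a loop of action at most $\A(\zeta)-\delta\lfloor n/N\rfloor$.
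\item Let $\mu\geq0$. Then, for every $n$ and every neighborhood $\U$ of $\gamma$, each $\zeta$ close enough to $\gamma^n$ descends to $\beta^n$ for some $\beta\in\U$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Take $z=1$, choose $\tau$ so that $\lambda\tau-jf$ has zero mean, and solve $\lambda\dot x=\lambda\tau-jf$. This gives an element of $E_1$ on which \eqref{e:hessian} is negative, so $\gamma$ is not a local minimizer.

We now construct a negative direction which changes neither the period nor the end-points. Let $z_0(t):=\min\{t/T,\,1,\,k-t/T\}$ on $[0,kT]$, and $z_0:=0$ elsewhere. Since $\mu<0$, we can fix an integer $k$ so large that $\int f^2(\dot z_0^2+\mu z_0^2)\,dt<0$. Set
\[
N:=2k, \qquad z(t):=z_0(t)-z_0(t-kT), \qquad x(t):=-\frac1\lambda\int_0^t jfz\,ds.
\]
As $jf$ is $T$-periodic, the contributions of the two bumps to $x(NT)$ cancel. So $v:=(x,fz,0)\in\widetilde E_N$ vanishes at both ends of $[0,NT]$, and $d^2F_N(0)[v,v]<0$ by \eqref{e:hessian}. After multiplying $v$ by a small positive constant, we find $\delta>0$ such that
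\[
d^2F_N(w+sv)[v,v]\leq-2\delta
\]
for all $|s|\leq1$ and all small $w\in\widetilde E_N$. If the sign is chosen so that $dF_N(w)[\pm v]\leq0$, then
\[
F_N(w\pm sv)\leq F_N(w)-\delta s^2 \qquad \forall s\in[0,1].
\]
Now let $\zeta=\Psi_n(w)$ with $w\in E_n$ small. The interval $[0,nT]$ contains $\lfloor n/N\rfloor$ consecutive intervals of length $NT$. On each of them, add to $w$ the corresponding translate of $\pm sv$, with the sign chosen as above. This defines a path in $E_n$ along which $F_n\leq F_n(w)-\delta s^2\lfloor n/N\rfloor$. Its image under $\Psi_n$ is the required path.

\smallskip

(ii) The shift $Rw:=(x(\cdot+T),y(\cdot+T),\tau)$ is an isometry of $E_n$ which preserves $F_n$. The average
\[
P:=\frac1n\sum_{i=0}^{n-1}R^i
\]
is a continuous projector onto $E_1$. If $w\in\ker P$, then $\tau=0$, and both $x$ and $z=y/f$ have zero mean, because $f$ is $T$-periodic. Since $\mu\geq0$, \eqref{e:hessian} gives
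\[
d^2F_n(0)[w,w]\geq\|\lambda\dot x+jy\|_{L^2}^2+\|f\dot z\|_{L^2}^2.
\]
By the Poincar\'e-Wirtinger inequality, the right-hand side controls $\|z\|_{H^1}^2$. It therefore controls $\|y\|_{H^1}^2$, then $\|\dot x\|_{L^2}^2$, and then $\|x\|_{H^1}^2$. Thus $d^2F_n(0)$ is coercive on $\ker P$. By the continuity of $d^2F_n$, there is a ball $B\subset E_n$ centered at the origin such that $F_n$ is convex on each slice $B\cap(w+\ker P)$.

Let $\zeta=\Psi_n(w)$ with $w\in B$. The points $R^iw$ lie in the same slice and have the same value of $F_n$. By Jensen's inequality, $F_n\leq F_n(w)$ on their convex hull, which contains the segment from $w$ to $Pw$. So $\zeta$ descends to $\Psi_n(Pw)=\beta^n$, where $\beta:=\Psi_1(Pw)$. If $w$ is small, then $\beta\in\U$.
\end{proof}

As a by-product we recover a fact which is due to Hedlund \cite{hed32} for geodesics, and which was proved in \cite{amp15} for magnetic flows.

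\begin{cor}\label{c:persistence}
If $\gamma$ is a local minimizer of $\A$, then so is $\gamma^n$ for every $n$.
\end{cor}

\begin{proof}
By Proposition \ref{p:descent} (i), $\mu\geq0$. Apply (ii) to a neighborhood $\U$ on which $\A\geq\A(\gamma)$. Every $\zeta$ close to $\gamma^n$ then satisfies $\A(\zeta)\geq n\,\A(\beta)\geq n\,\A(\gamma)$.
\end{proof}

\subsection{The depth of the adjacent wells}

\begin{thm}\label{t:deep}
Let $\gamma$ be an isolated critical point with $\A(\gamma)<0$. There are $N\in\N$ and $\delta>0$ such that, for every $n$, each well $\W$ with $\gamma^n\in\partial\W$ has depth at least $\delta\lfloor n/N\rfloor$.
\end{thm}

\begin{proof}
The well $\W$ is at level $\A(\gamma^n)$. It contains loops $\zeta$ arbitrarily close to $\gamma^n$, together with every loop to which they descend. If $\mu<0$, the claim follows from Proposition \ref{p:descent} (i).

If $\mu\geq0$, take $\U$ and $\delta$ from Lemma \ref{l:isolated}. By Proposition \ref{p:descent} (ii), $\W$ contains $\beta^n$ for some $\beta\in\U$. In particular $\A(\beta)<\A(\gamma)$. The path $t\mapsto\phi_t(\beta)^n$ stays in $\W$, and by Lemma \ref{l:isolated} (i) it reaches action at most $\A(\gamma^n)-n\delta$. So the claim holds with $N=1$.
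\end{proof}

\section{The minimax argument}\label{s:minimax}

\subsection{A countable family of minimax functions}

We start from the standard fact that $\A_\kappa$ is unbounded from below in every based homotopy class.

\begin{lem}\label{l:escape}
Let $\kappa\in(0,c_u)$, $\beta\in\M$ and $b\in\R$. There is a path $u:[0,1]\to\M$ of loops based at $\beta(0)$ such that $u(0)=\beta$ and $\A_\kappa(u(1))<b$.
\end{lem}

\begin{proof}
Take a contractible loop $\eta$ with $\A_\kappa(\eta)<0$ and a smooth arc $\sigma$ from $\beta(0)$ to $\eta(0)$. The loop $\beta*\sigma*\eta^k*\sigma^{-1}$ is homotopic to $\beta$ with fixed base point, hence also through based loops of class $H^1$. Its action tends to $-\infty$ as $k\to\infty$.
\end{proof}

For $\kappa\in(0,c_u)$, $\beta\in\M$ and $b\in\Z$, we define
\[
c(\kappa,\beta,b):=\inf\Bigl\{\max_{[0,1]}\A_\kappa\circ u\ \Big|\ u\in C^0([0,1],\M),\ u(0)=\beta,\ \A_\kappa(u(1))<b\Bigr\}.
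\]
This number is finite by Lemma \ref{l:escape}. It is non-decreasing in $\kappa$, because $\A_\kappa$ increases with $\kappa$ and the set of admissible paths shrinks. Fix a countable dense set $\mathcal D\subset\M$. Monotone functions are differentiable almost everywhere, so the set
\[
K:=\bigl\{\kappa\in(0,c_u)\ \big|\ c(\cdot,\beta,b)\mbox{ is differentiable at }\kappa\mbox{ for all }\beta\in\mathcal D,\ b\in\Z\bigr\}
\]
has full measure in $(0,c_u)$.

\subsection{Critical points on the boundary of a well}

For energies in $K$, the mountain pass theorem holds for every starting point, and not only for those in $\mathcal D$.

\begin{prop}\label{p:pass}
Let $\kappa\in K$, $\beta\in\M$ and $b\in\Z$. Assume that $c:=c(\kappa,\beta,b)$ satisfies $\A_\kappa(\beta)<c<0$, and let $\W$ be the well at level $c$ which contains $\beta$. Then $\A_\kappa\geq b$ on $\W$, and $\partial\W$ contains a critical point of $\A_\kappa$.
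\end{prop}

\begin{proof}
Any $\beta'\in\W$ is joined to $\beta$ by a path on which the maximum of $\A=\A_\kappa$ is less than $c$. By the definition of $c$, this implies $\A(\beta')\geq b$ and $c(\kappa,\beta',b)=c$. As $\W$ is open, we may therefore assume that $\beta\in\mathcal D$.

Since $\kappa\in K$, there is $C>0$ such that $c(\kappa+\epsilon,\beta,b)<c+C\epsilon<0$ for all small $\epsilon>0$. By \eqref{e:basic}, for each such $\epsilon$ there is a path $u$ from $\beta$ to $\{\A<b\}$ along which
\begin{equation}\label{e:struwe}
\A+\epsilon\,T<c+C\epsilon.
\end{equation}
The path $\phi_1\circ u$ starts in $\W$ and ends in $\{\A<b\}$, hence outside $\W$. So $\phi_1(\zeta)\in\partial\W$ for some point $\zeta$ of $u$. Then $\A(\zeta)\geq\A(\phi_1(\zeta))=c$, and \eqref{e:struwe} yields
\[
T(\zeta)<C, \qquad \int_0^1\|X(\phi_t(\zeta))\|^2\,dt\leq\A(\zeta)-c<C\epsilon.
\]
By the Cauchy-Schwarz inequality, the arc $\{\phi_t(\zeta)\}_{t\in[0,1]}$ has length less than $\sqrt{C\epsilon}$. It therefore contains a point $\zeta_\epsilon$ such that
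\[
\|X(\zeta_\epsilon)\|<\sqrt{C\epsilon}, \qquad \mathrm{dist}(\zeta_\epsilon,\partial\W)<\sqrt{C\epsilon}, \qquad T(\zeta_\epsilon)<C+1, \qquad \A(\zeta_\epsilon)<c+C\epsilon.
\]
By (PS), the points $\zeta_\epsilon$ converge to a critical point along some sequence $\epsilon\to0$. The limit belongs to the closed set $\partial\W$.
\end{proof}

\subsection{Proof of the theorem}

Fix $\kappa\in K$ and suppose that only finitely many periodic orbits of energy $\kappa$ have negative action. Then there are orbits $\gamma_1,\dots,\gamma_k$ such that the critical points of $\A$ in $\{\A<0\}$ form the circles $\T\cdot\gamma_i^m$, with $1\leq i\leq k$ and $m\in\N$. Only finitely many of these circles lie above any given level. Hence every critical point of negative action is isolated.

Let $\alpha$ be the local minimizer given by Theorem \ref{t:taimanov}, and set
\[
b_n:=\lfloor\A(\alpha^n)\rfloor, \qquad c_n:=c(\kappa,\alpha^n,b_n).
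\]
By Corollary \ref{c:persistence} and Lemma \ref{l:isolated} (ii), we have $c_n>\A(\alpha^n)$.

To bound $c_n$ from above, use Lemma \ref{l:escape} to fix a path $u$ of loops based at $\alpha(0)$, with $u(0)=\alpha$ and $\A(u(1))<\A(\alpha)-1$. Set $A:=\max\A\circ u-\A(\alpha)$. The path $s\mapsto\alpha^{n-1}*u(s)$ starts at $\alpha^n$, ends at a loop of action less than $\A(\alpha^n)-1<b_n$, and has maximal action $\A(\alpha^n)+A$. Therefore
\[
\A(\alpha^n)<c_n\leq\A(\alpha^n)+A<b_n+A+1.
\]
In particular $c_n\to-\infty$, because $\A(\alpha)<0$.

For large $n$, Proposition \ref{p:pass} gives a well $\W_n$ at level $c_n$, of depth at most $A+1$, whose boundary contains a critical point. This boundary is invariant under time shifts, so it contains some iterate $\gamma_{i_n}^{m_n}$. From $m_n\,\A(\gamma_{i_n})=c_n\to-\infty$ we get $m_n\to\infty$. Theorem \ref{t:deep}, applied to the finitely many orbits $\gamma_1,\dots,\gamma_k$, now shows that the depth of $\W_n$ tends to infinity. This contradiction proves the theorem. \qed

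\end{document}
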